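\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=25truemm,left=20truemm,right=20truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}

\title{Spanier--Whitehead K-duality for hyperbolic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nekrashevych associated a dual groupoid to every minimal hyperbolic groupoid. We show that the $C^*$-algebras of these two groupoids are Spanier--Whitehead K-dual, which answers a question of Kaminker and Schochet. The duality classes are explicit. Their construction applies to hyperbolic systems of any rank $d$ and gives a duality of degree $d$. It follows that the K-groups are finitely generated with vanishing Euler characteristic, and that a minimal hyperbolic groupoid and its dual have stably isomorphic $C^*$-algebras. In rank one the duality class also yields pairs of extensions that are dual in the sense of K.~Matsumoto.
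\end{abstract}

\maketitle

\section{Introduction}

Spanier--Whitehead K-duality pairs a $C^*$-algebra with a second algebra whose K-theory is the K-homology of the first. It is implemented by two classes in Kasparov's KK-theory (see Def.~\ref{dual}). Kaminker and Schochet \cite{KS} showed that a separable UCT algebra has a UCT dual exactly when its K-groups are finitely generated. Pennig and Sogabe \cite{PS} proved that the duality respects exact triangles. They deduced that every unital essential extension of such a nuclear algebra by the compacts has a strongly K-theoretic dual in the sense of Matsumoto \cite{M}. In both results the dual is built from the K-groups. They leave open which concrete algebras are dual to each other, and which have finitely generated K-theory in the first place.

Hyperbolic dynamics is the main source of concrete dual pairs, and these were found one class at a time. Kaminker and Putnam \cite{KP} treated the Cuntz--Krieger algebras of a matrix and its transpose. Emerson \cite{E1} treated boundary actions of torsion-free hyperbolic groups, under a hypothesis on the boundary. Higher rank graphs were handled in \cite{PZ}, irreducible Smale spaces in \cite{KPW}, and regular contracting self-similar actions in \cite{BBG}.

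Nekrashevych \cite{N} found a common geometric framework for the examples of rank one. He introduced \emph{hyperbolic groupoids} and showed that each minimal one, $\fG$, has a dual $\fG^\top$, which acts on the boundary of a Cayley graph of $\fG$. Kaminker and Schochet observed that there was no K-theoretic result in this generality, and asked whether $C^*(\fG)$ and $C^*(\fG^\top)$ are Spanier--Whitehead K-dual \cite[Sec.~4.2]{KS}.

We answer this question as the first case of a theorem in arbitrary rank. A \emph{Smale groupoid of rank $d$} (Def.~\ref{smale}) is the transverse groupoid of a hyperbolic action of $\R^d$ on a compact orbispace. Locally its unit space is the product of a contracted and an expanded factor. Projecting to the two factors gives its \emph{Ruelle groupoids} $G^+$ and $G^-$.

\begin{thm}[{Thm.~\ref{main}, Thm.~\ref{euler}}]
Let $G^+$ and $G^-$ be the Ruelle groupoids of a Smale groupoid of rank $d\ge1$. Put $A=C^*(G^+)$ and $B=C^*(G^-)$.
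\begin{enumerate}[(1)]
\item The algebras $A$ and $B$ are Spanier--Whitehead K-dual of degree $d$.
\item The groups $K_0(A)$ and $K_1(A)$ are finitely generated and have the same rank, and $K_i(B)\cong K_{i+d+1}(A)$.
\end{enumerate}
\end{thm}

The K-theory class $\mu$ comes from the action of $\R^d$. The K-homology class $\nu$ lives on the Hilbert space spanned by a discrete set of long orbit segments. The groupoid $G^+$ modifies a segment at its end, and $G^-$ modifies it at its beginning. By hyperbolicity these two operations commute modulo compact operators. In the Kasparov product of $\mu$ and $\nu$ the segments reassemble into a cone in $\R^d$. The product then becomes the Wiener--Hopf extension if $d=1$, and a restriction of the pseudodifferential extension in general.

The outline of this argument is that of Kaminker and Putnam \cite{KP}, whose segments are the words spanning a Fock space. A reduction of the product to geodesic rays also appears in \cite{E1}. The work here lies in carrying this out with no symbolic model, no ambient group and no single map generating the dynamics. The equality of ranks comes from a closing lemma, which identifies the segments whose two ends meet with periodic orbits.

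For hyperbolic groupoids we obtain the following.

\begin{thm}[{Thm.~\ref{hyp}, Cor.~\ref{ext}}]
Let $\fG$ be a minimal hyperbolic groupoid with dual $\fG^\top$.
\begin{enumerate}[(1)]
\item The algebras $C^*(\fG)$ and $C^*(\fG^\top)$ are Spanier--Whitehead K-dual of degree one.
\item They are stably isomorphic UCT Kirchberg algebras with finitely generated K-groups.
\item The extension $\nu$ restricts to a pair of unital extensions for any two non-zero unital corners of the associated algebras $A$ and $B$. After changing one of them within its weak equivalence class, they are strongly K-theoretic dual.
\end{enumerate}
\end{thm}

For Smale spaces, the isomorphism in (2) was derived from duality in \cite{KPW} under a finiteness assumption, which was later verified in \cite{PY}. Part (3) supplies geometric instances of the dual extensions of \cite{PS}. As in \cite{N}, the groupoids are Hausdorff. Self-similar groups with a non-Hausdorff groupoid of germs are not covered.

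Section~2 collects our conventions. In Section~3 we introduce Smale groupoids and let the Ruelle groupoids act on long orbit segments (Prop.~\ref{act}). Section~4 contains the construction of $\mu$ and $\nu$ and the proof of the duality. The consequences for K-groups, hyperbolic groupoids and extensions are drawn in Section~5. Two purely dynamical statements, Prop.~\ref{strip} and Prop.~\ref{straight}, are proved in the appendix.

\section{Notation}

All groupoids are \'etale, locally compact and second countable, with source map $s$ and range map $r$. We write $H_x=s^{-1}(x)$, $H^x=r^{-1}(x)$ and $H|_K=s^{-1}(K)\cap r^{-1}(K)$. The groupoids whose $C^*$-algebras we use are Hausdorff and amenable. Their full and reduced algebras therefore agree and are nuclear \cite{AR}, and they satisfy the UCT \cite{T}.

A sequence is \emph{bounded} if it lies in a compact set. For bounded sequences in a metrizable space, $a_n\approx b_n$ means that their distance tends to zero. Assertions about sequences are meant for all large $n$. We often use the following fact about a Hausdorff groupoid. If $(\gamma_n)$ is bounded and $x_n\approx s(\gamma_n)$, then there is a sequence $\tilde\gamma_n\approx\gamma_n$ with $s(\tilde\gamma_n)=x_n$, and it is unique for large $n$.

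Let $S=C_0(\R)$, and let $\bK$ denote the compact operators. For a countably generated Hilbert $A$-module $\cE$, let $\pi\colon\mathcal L(\cE)\to\cQ(\cE)=\mathcal L(\cE)/\bK(\cE)$ be the quotient map. The symbol $\equiv$ means equality modulo compact module operators. If $D$ is separable and nuclear, a $*$-homomorphism $\tau\colon D\to\cQ(\cE)$ has a class $[\tau]\in KK^1(D,A)$. We refer to \cite{B} for KK-theory.

\begin{lem}\label{conj}
Let $\tau\colon D\to\cQ(\cF)$ be as above, and let $V\in\mathcal L(\cF,\cE)$ be a contraction with $\pi(V^*V)\tau(a)=\tau(a)$ for all $a\in D$. Then $\pi(V)\tau(\cdot)\pi(V)^*$ is a $*$-homomorphism with the same class as $\tau$.
\end{lem}

\begin{proof}
We have $\pi((1-V^*V)^{1/2})\tau(a)=0$. Hence the unitary
\[
\begin{pmatrix}V&(1-VV^*)^{1/2}\\-(1-V^*V)^{1/2}&V^*\end{pmatrix}\colon\cF\oplus\cE\to\cE\oplus\cF
\]
conjugates $\tau\oplus0$ to $\pi(V)\tau(\cdot)\pi(V)^*\oplus0$.
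\end{proof}

\begin{dfn}[{\cite[Def.~2.1]{KS}}]\label{dual}
Separable nuclear $C^*$-algebras $A$ and $B$ are Spanier--Whitehead K-dual of degree $d$ if there are $\mu\in KK^d(\C,A\otimes B)$ and $\nu\in KK^d(A\otimes B,\C)$ with
\[
\mu\otimes_B\nu=\pm I_A,\qquad \mu\otimes_A\nu=\pm I_B .
\]
\end{dfn}

Here $I_A$ is the class of the identity map. In the terminology of \cite{PS}, the definition says that $S^dB$ is a dual algebra of $A$.

\section{Smale groupoids}

The aim of this section is to let the two Ruelle groupoids act on the two ends of a long arrow, and to show that these actions commute asymptotically.

\subsection{Definition and examples}

Let $X^+$ and $X^-$ be locally compact separable metric spaces. Let $X\subset X^+\times X^-$ be an open subset with the maximum metric, and write $x=(x^+,x^-)$ for its points.

\begin{dfn}\label{smale}
A Smale groupoid of rank $d\ge 1$ is a Hausdorff groupoid $\cH$ with unit space $X$, together with a homomorphism $c\colon\cH\to\R^d$, such that the following hold.
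\begin{enumerate}
\item[(S1)] Each arrow $h$ lies in an open bisection which acts as a product of bi-Lipschitz homeomorphisms between open subsets of $X^+$ and of $X^-$, and on which $c$ is a Lipschitz function of the source. We call this a product bisection, and write $h^\pm$ for the germs of the two factors at $s(h)^\pm$.
\item[(S2)] If $h^+$ or $h^-$ is a germ of the identity, then $h$ is a unit.
\item[(S3)] The action $h\cdot(s(h),u)=(r(h),u+c(h))$ on $X\times\R^d$ is proper and cocompact.
\item[(S4)] There is a non-empty open cone $\mathcal C\subset\R^d$ with the following property. For every compact $K\subset X$, and all $h\in\cH|_K$ with $c(h)\in\mathcal C$ sufficiently large, $h^+$ and $(h^-)^{-1}$ are germs of maps with Lipschitz constant at most $1/2$.
\end{enumerate}
\end{dfn}

The definition is modelled on the Smale quasi-flows of \cite{N}, where (S2) is called local diagonality.

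\begin{ex}\rm
(1) Every minimal hyperbolic groupoid gives a Smale groupoid of rank one, see Sec.~\ref{sechyp}. The examples in \cite{N} come from Smale spaces, Anosov flows, hyperbolic groups and contracting self-similar groups.

(2) Let $\Gamma$ be a uniform lattice in a connected centre-free semisimple Lie group $\mathbf G$ of real rank $d$ without compact factors. Let $\mathbf P^\pm$ be opposite minimal parabolic subgroups with intersection $\mathbf{MA}$. Let $X=\mathbf G/\mathbf{MA}$ be the open orbit in $\mathbf G/\mathbf P^+\times\mathbf G/\mathbf P^-$. A smooth trivialization $\mathbf G/\mathbf M\cong X\times\R^d$ defines a homomorphism $c$ on $\Gamma\ltimes X$. This is a Smale groupoid, with $\mathcal C$ a narrow cone inside a Weyl chamber. The fibres of $X\to\mathbf G/\mathbf P^\pm$ are connected, so both Ruelle groupoids defined below are equivalent to the boundary action $\Gamma\ltimes\mathbf G/\mathbf P^+$.
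\end{ex}

Write $u\in\R^d$ as $(t(u),v(u))\in\R\times\R^{d-1}$, and put $\omega(u)=v(u)/t(u)$ if $t(u)>0$. For an arrow we abbreviate $t(h)=t(c(h))$, and similarly for $v$ and $\omega$. After a linear change of coordinates, $\mathcal C$ contains all $u$ with $t(u)>0$ and $|\omega(u)|\le4$. In rank one, $\omega=0$ and all conditions on $\omega$ may be ignored.

By (S3) there are a compact set $K_0\subset X$ and $D\ge1$ such that
\begin{equation}\label{dense}
\text{for all } x\in X,\ u\in\R^d \text{ there is } k\in\cH_x \text{ with } r(k)\in K_0,\ |c(k)-u|\le D.
\end{equation}
Fix a compact neighbourhood $K_1$ of $K_0$. Choose $T\ge100D$ so that the conclusion of (S4) holds for all $h\in\cH|_{K_1}$ with $t(h)\ge T$ and $|\omega(h)|\le4$. We call $h\in\cH|_{K_1}$ \emph{admissible} if $t(h)\ge2T$ and $|\omega(h)|\le2$.

An admissible arrow can be deformed by prescribing the first coordinate of its source and the second coordinate of its range. This is a form of shadowing, and similar rectangles are used throughout \cite{N}. The proof is in Sec.~\ref{appstrip}.

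\begin{prop}\label{strip}
There are $C,\delta>0$ with $2C\delta\le1$ such that the following holds. To each admissible $h$ one can assign open embeddings $f_h^+$ and $f_h^-$ of the $\delta$-balls around $s(h)^+$ and $r(h)^-$ into $X^+$ and $X^-$, and arrows $h[x,y]$ depending continuously on points $x,y$ of these balls, with $h[s(h)^+,r(h)^-]=h$. They satisfy:
\begin{enumerate}[(1)]
\item The arrow $h[x,y]$ has source $(x,f_h^-(y))$ and range $(f_h^+(x),y)$. Moreover, $h[x,y]^+$ is the germ of $f_h^+$ at $x$, and $(h[x,y]^-)^{-1}$ is the germ of $f_h^-$ at $y$.
\item The maps $f_h^\pm$ have Lipschitz constant at most $\min\{1/2,\,2^{-t(h)/7T}\}$, and
\[
|c(h[x,y])-c(h)|\le C\big(\operatorname{dist}(x,s(h)^+)+\operatorname{dist}(y,r(h)^-)\big).
\]
\item $h[x,y][x',y']=h[x',y']$ whenever both sides are defined.
\item $(h''h')[x,y]=h''[f^+_{h'}(x),y]\;h'[x,f^-_{h''}(y)]$ for composable admissible arrows $h'',h'$.
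\item If $(h_n)$ is a bounded sequence of admissible arrows, $x_n\approx s(h_n)^+$ and $y_n\approx r(h_n)^-$, then $h_n[x_n,y_n]\approx h_n$.
\end{enumerate}
\end{prop}

We write $h[x,\cdot]=h[x,r(h)^-]$ and $h[\cdot,y]=h[s(h)^+,y]$.

\subsection{Ruelle groupoids}

Cover $K_0$ by finitely many non-empty open rectangles $Y_i^+\times Y_i^-\subset K_1$ of diameter less than $\delta$, which we call charts. Put
\[
Y^\pm=\bigsqcup_iY_i^\pm,\qquad Y=\bigsqcup_iY_i^+\times Y_i^-\subset Y^+\times Y^- .
\]
Let $H$ be the pull-back of $\cH$ to $Y$. An arrow of $H$ is thus an arrow of $\cH$ together with a chart containing its source and a chart containing its range. Properties (S1)--(S3) pass to $H$.

\begin{dfn}[cf.~\cite{N}]
The Ruelle groupoid $G^\pm$ is the groupoid of germs on $Y^\pm$ generated by $\{h^\pm\mid h\in H\}$.
\end{dfn}

By (S1) and (S2), the map $h\mapsto(h^+,h^-)$ identifies $H$ with an open subgroupoid of $G^+\times G^-$. Exchanging the two factors and replacing $c$ by $-c$ gives again a Smale groupoid, with deformations $h^{-1}[y,x]=h[x,y]^{-1}$. We call this \emph{reversal}. It interchanges $G^+$ and $G^-$, so we state most results for $G^+$ only.

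Choose a base point $(o_i^+,o_i^-)$ in each chart. We omit the index $i$, which is always determined by the context. Put
\[
H_\circ=\{h\in H\mid r(h)^-=o^-\}.
\]
If $h,h'\in H_\circ$ and $h^+=h'^+$, then $r(h)=r(h')$, and $h^{-1}h'$ is a unit by (S2). Hence $h\mapsto h^+$ is an open embedding of $H_\circ$ into $G^+$. This lets us define two partial operations on arrows $h\in H$.
\begin{itemize}
\item For $\gamma\in G^+$, let $\gamma\cdot h$ be the arrow $k$ with $r(k)^-=o^-$ and $k^+=\gamma h^+$, if it exists.
\item For $\gamma'\in G^-$, let $\gamma'*h$ be the arrow $k$ with $s(k)^+=o^+$ and $k^-=h^-\gamma'^{-1}$, if it exists.
\end{itemize}

\subsection{The actions on long arrows}

A sequence $(h_n)$ in $H$ is \emph{long} if $t(h_n)\to\infty$, $\limsup|\omega(h_n)|\le1$, and both $(s(h_n))$ and $(r(h_n))$ are bounded in $Y$. In this case the images of $f^\pm_{h_n}$ have diameters tending to zero. So for large $n$, and all $x,y$ in the relevant charts, $h_n[x,y]$ is an arrow of $H$ with the same two charts as $h_n$.

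We consider the following \emph{moves} on long sequences:
\[
\begin{array}{lll}
\text{left moves:}& h_n\mapsto h_n[\cdot,y_n],& h_n\mapsto k_nh_n;\\
\text{right moves:}& h_n\mapsto h_n[x_n,\cdot],& h_n\mapsto h_nk_n^{-1}.
\end{array}
\]
The parameters $(x_n)$, $(y_n)$ and $(k_n)$ are bounded in $Y^+$, $Y^-$ and $H$. A move changes $c(h_n)$ by a bounded amount and produces a long sequence. A left move fixes $s(h_n)^+$ and changes $s(h_n)^-$ by $o(1)$. It either fixes $h_n^+$ or replaces it by $k_n^+h_n^+$.

\begin{lem}\label{moves}
A left move and a right move can be performed in either order with the same result, provided that a parameter $k_n$ may be replaced by some $\tilde k_n\approx k_n$.
\end{lem}

\begin{proof}
Two multiplications commute by associativity, and two deformations commute by Prop.~\ref{strip} (3). By reversal it remains to show that
\begin{equation}\label{swap}
(k_nh_n)[x_n,\cdot]=\tilde k_n\,h_n[x_n,\cdot]\quad\text{for some }\tilde k_n\approx k_n .
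\end{equation}
This can then be read in both directions, since $k_n$ and $\tilde k_n$ determine each other once their sources are given.

By \eqref{dense} we can write $h_n=h_n''h_n'$ in $\cH$, with $s(h_n'')\in K_0$ and $|c(h_n'')-(R,0)|\le D$. Take the constant $R$ so large that $h_n''$ and $k_nh_n''$ are admissible. The arrow $h_n'$ is admissible for large $n$, and $x_n':=f^+_{h_n'}(x_n)\approx s(h_n'')^+$. By Prop.~\ref{strip} (4),
\[
(k_nh_n)[x_n,\cdot]=(k_nh_n'')[x_n',\cdot]\,h_n'[x_n,\cdot],\qquad
h_n[x_n,\cdot]=h_n''[x_n',\cdot]\,h_n'[x_n,\cdot].
\]
So \eqref{swap} holds with $\tilde k_n=(k_nh_n'')[x_n',\cdot]\,h_n''[x_n',\cdot]^{-1}$, and $\tilde k_n\approx k_n$ by Prop.~\ref{strip} (5).
\end{proof}

\begin{prop}\label{act}
The groupoid $G^+$ is Hausdorff, and there is a continuous homomorphism $\theta\colon G^+\to\R^d$ such that the following holds. Let $(h_n)$ be long, and let $(\gamma_n)$ be bounded in $G^+$ with $s(\gamma_n)=r(h_n)^+$.
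\begin{enumerate}[(1)]
\item The arrows $\gamma_n\cdot h_n$ are defined and form a long sequence. We have $s(\gamma_n\cdot h_n)\approx s(h_n)$, and $c(\gamma_n\cdot h_n)-c(h_n)$ is bounded.
\item Let $(\gamma_n')$ in $G^-$ and $(x_n)$ in $Y^+$ be bounded, and such that the left hand sides below are defined. Then
\[
\gamma_n'*(\gamma_n\cdot h_n)=\tilde\gamma_n\cdot(\tilde\gamma_n'*h_n),\qquad
(\gamma_n\cdot h_n)[x_n,\cdot]=\hat\gamma_n\cdot(h_n[x_n,\cdot])
\]
for some $\tilde\gamma_n\approx\hat\gamma_n\approx\gamma_n$ and $\tilde\gamma_n'\approx\gamma_n'$.
\item If $h_n\in H_\circ$, then $c(\gamma_n\cdot h_n)-c(h_n)-\theta(\gamma_n)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every element of $G^+$ has a neighbourhood $U_m^+\cdots U_1^+$, where the $U_l$ are product bisections of $H$. After splitting the sequence into finitely many subsequences, we may therefore write $\gamma_n=k_{m,n}^+\cdots k_{1,n}^+$ with each $(k_{l,n})_n$ bounded in $H$. Deform $h_n$ so that its range becomes $s(k_{1,n})$, and multiply by $k_{1,n}$. Repeat this for $k_{2,n},\dots,k_{m,n}$. Finally deform the second coordinate of the range to $o^-$. These are left moves, and their result is $\gamma_n\cdot h_n$.

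Next we show that the unit space of $G^+$ is closed, so that $G^+$ is Hausdorff. Let $\gamma$ be a limit of units. Then $s(\gamma)=r(\gamma)$. By \eqref{dense} and (1) there is $h\in H_\circ$ for which $\gamma\cdot h$ exists. Put $k=h^{-1}(\gamma\cdot h)$. The germ $k^+=(h^+)^{-1}\gamma h^+$ is a limit of units, so $k$ is a limit of units by (S1) and (S2). Since $H$ is Hausdorff, $k$ is a unit, and hence so is $\gamma$.

(2) Write the operations as successions of moves, as in (1), and apply Lem.~\ref{moves} repeatedly.

(3) Let $(h_n)$ and $(h_n')$ be long with $r(h_n)=r(h_n')$. We claim that one and the same left move changes $c(h_n)$ and $c(h_n')$ by amounts that differ by $o(1)$. This is clear for multiplications. For a deformation, we compare both sequences with a third, much longer one. We may therefore assume $h_n'=h_nk_n$ with $k_n$ admissible. Then
\[
h_n'[\cdot,y_n]=h_n[\cdot,y_n]\;k_n[\cdot,f^-_{h_n}(y_n)],\qquad f^-_{h_n}(y_n)\approx r(k_n)^-,
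\]
and the claim follows from Prop.~\ref{strip} (2).

Consequently $c(\gamma_n\cdot h_n)-c(h_n)$ is independent, up to $o(1)$, of the choice of the long sequence $(h_n)$ in $H_\circ$. For a constant sequence $\gamma_n=\gamma$, the Cauchy criterion shows that it has a limit $\theta(\gamma)$. For a general bounded sequence, (3) follows by comparison with a sequence $(h_n')$ for which the error is less than $1/n$.

The map $\theta$ is a homomorphism, because $(\gamma_2\gamma_1)\cdot h=\gamma_2\cdot(\gamma_1\cdot h)$. To see that it is continuous, let $\gamma_n\to\gamma$. For any $h\in H_\circ$ such that $\gamma\cdot h$ exists, slide $h$ and $\gamma\cdot h$ along product bisections. This gives $h_n\to h$ in $H_\circ$ with $\gamma_n\cdot h_n\to\gamma\cdot h$. Applying (3) to a diagonal sequence yields $\theta(\gamma_n)\to\theta(\gamma)$.
\end{proof}

By (S3) there is a non-negative cut-off function $\chi\in C_c(Y\times\R^d)$ with
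\begin{equation}\label{cutoff}
\sum_{h\in H^y}\chi(s(h),u-c(h))^2=1\qquad(y\in Y,\ u\in\R^d).
\end{equation}
Properness also gives the following counting bound.
\begin{equation}\label{count}
\parbox{0.85\textwidth}{For compact $K\subset Y$ and $R>0$, the number of $h\in H^y$ with $s(h)\in K$ and $|c(h)-u|\le R$ is bounded independently of $y$ and $u$.}
\end{equation}
Indeed, for two such arrows the quotient $h^{-1}h'$ lies in a fixed compact set.

\begin{cor}
The groupoids $G^+$ and $G^-$ are amenable.
\end{cor}

\begin{proof}
Let $F$ be a closed ball in the open cone $\{|v|<t\}$, and put $F_N=NF$. Define $m_N$ on $G^+$ by
\[
m_N(h^+)=\frac1{|F_N|}\int_{F_N}\chi(s(h),u-c(h))^2\,du\qquad(h\in H_\circ),
\]
and by $m_N=0$ outside the image of $H_\circ$. This function is continuous and has compact support over each compact set of ranges. By \eqref{cutoff} it sums to one on every range fibre.

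Let $\gamma$ vary in a compact set. By Prop.~\ref{act} (1) and (3),
\[
\chi(s(\gamma\cdot h),u-c(\gamma\cdot h))^2-\chi(s(h),u-\theta(\gamma)-c(h))^2\to0\qquad(N\to\infty),
\]
uniformly in $\gamma$, in $u$, and in those $h$ with $r(h)^+=s(\gamma)$ and $m_N(h^+)\ne0$. By \eqref{count} there are $O(|F_N|)$ such arrows. For each of them the difference is supported in a ball of bounded radius. Since $(F_N)$ is a F\o lner sequence and both total masses are one, $\sum_{r(g)=s(\gamma)}|m_N(\gamma g)-m_N(g)|$ tends to zero uniformly in $\gamma$. Hence $G^+$ is amenable \cite{AR}, and so is $G^-$ by reversal.
\end{proof}

The open subgroupoid $H\subset G^+\times G^-$ is then amenable as well.

\section{The duality theorem}

Put $A=C^*(G^+)$ and $B=C^*(G^-)$. Let $\Delta$ be the open unit ball of $\R^{d-1}$, which is a point if $d=1$. In the next two subsections we construct $*$-homomorphisms
\[
\mu\colon C^*(\R^d)\to A\otimes B\otimes\bK,\qquad \nu\colon A\otimes B\otimes C_0(\Delta)\to\cQ(\ell^2Z).
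\]
Since $C^*(\R^d)\cong S^d$ and $C_0(\Delta)\cong S^{d-1}$, they define classes in $KK^d(\C,A\otimes B)$ and $KK^d(A\otimes B,\C)$.

\begin{thm}\label{main}
The algebras $A$ and $B$ are Spanier--Whitehead K-dual of degree $d$, with duality classes $\mu$ and $\nu$.
\end{thm}

\subsection{Construction of $\mu$}

Let $\lambda$ be the regular representation of $C^*(\R^d)$. For $\varphi\in C_c(\R^d)$, define $\mu(\varphi)\in C_c(H,\bK(L^2\R^d))$ by the integral kernels
\begin{equation}\label{mu}
\mu(\varphi)(k)(u,u')=\chi(r(k),u)\,\varphi(u-u'-c(k))\,\chi(s(k),u').
\end{equation}
In the regular representation on $\ell^2(H_y)\otimes L^2\R^d$, this element acts as $W_y\lambda(\varphi)W_y^*$, where
\[
(W_y\xi)(k,u)=\chi(r(k),u)\,\xi(u-c(k)).
\]
The operator $W_y$ is an isometry by \eqref{cutoff}. So $\mu$ extends to a $*$-homomorphism
\[
C^*(\R^d)\to C^*(H)\otimes\bK\subset A\otimes B\otimes\bK .
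\]

\subsection{Construction of $\nu$}

The set of orbit segments is
\[
Z=\{z\in H\mid s(z)^+=o^+,\ r(z)^-=o^-,\ t(z)\ge3T,\ |\omega(z)|<1\}.
\]
A product bisection of $\cH$ contains at most one arrow with given $s(z)^+$ and $r(z)^-$. By properness, only finitely many $z\in Z$ satisfy a given bound on $t(z)$. Hence a sequence of distinct elements of $Z$ is long as soon as $r(z_n)^+$ and $s(z_n)^-$ are bounded in $Y^+$ and $Y^-$.

The maps $z\mapsto z^+$ and $z\mapsto(z^-)^{-1}$ embed $Z$ into finite unions of source fibres of $G^+$ and $G^-$. Compressing the regular representations gives completely positive contractions $\rho^+\colon A\to\mathcal L(\ell^2Z)$ and $\rho^-\colon B\to\mathcal L(\ell^2Z)$, with
\[
\rho^+(f)\delta_z=\sum_{\gamma\cdot z\in Z}f(\gamma)\delta_{\gamma\cdot z},\qquad
\rho^-(f')\delta_z=\sum_{\gamma'*z\in Z}f'(\gamma')\delta_{\gamma'*z}.
\]
For $\psi\in C_0(\Delta)$ put $\psi_Z\delta_z=\psi(\omega(z))\delta_z$.

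\begin{lem}
The formula $\nu(f\otimes f'\otimes\psi)=\pi(\rho^+(f)\psi_Z\rho^-(f'))$ defines a $*$-homomorphism $\nu\colon A\otimes B\otimes C_0(\Delta)\to\cQ(\ell^2Z)$.
\end{lem}

\begin{proof}
By a \emph{letter} we mean an operator $\psi_Z$ with $\psi\in C_c(\Delta)$, or an operator $\rho^\pm(f)$ with $f\in C_c(G^\pm)$ supported in an open bisection. Each letter has at most one non-zero entry in every row and column. Let $W$ be a product of letters in which all three kinds occur. Let $W'$ arise from $W$ by swapping two adjacent letters of different kinds, or by replacing two adjacent letters of the same kind by the letter of the product.

Let $(z_n)$ be distinct elements with $W\delta_{z_n}\ne0$, and follow the basis vectors through the product $W$. At some place between a letter $\rho^+(f)$ and a letter $\rho^-(f')$, both $r(z)^+$ and $s(z)^-$ are confined to compact sets. The sequence at this place is therefore long. Prop.~\ref{act} (1) and its reversal, applied forwards and backwards along $W$, show that all intermediate sequences are long and have the same $\omega$ up to $o(1)$.

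Because a letter $\psi_Z$ occurs, these values of $\omega$ stay in a compact subset of $\Delta$. So bounded sequences in $G^\pm$ can be applied to all intermediate sequences, and the results lie in $Z$. Prop.~\ref{act} (2) and the uniform continuity of the coefficients now give $(W-W')\delta_{z_n}\to0$. The same argument applies if we assume $W'\delta_{z_n}\neq0$ instead.

The operator $W-W'$ has at most two non-zero entries in every row and column, so it is compact. Thus $\nu$ is multiplicative and $*$-preserving on compactly supported functions. It is contractive in each variable. Hence it extends to the algebraic tensor product, and then to the $C^*$-tensor product by nuclearity.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}

Consider the Hilbert $A$-modules
\[
\cF=L^2\R^d\otimes A,\qquad \cE=\ell^2Z\otimes\cF .
\]
They are completions of $C_c(\R^d\times G^+)$ and $C_c(Z\times\R^d\times G^+)$. Operators on $\ell^2Z$ or $L^2\R^d$ act on the corresponding tensor factor. Let $M(\varphi)\in\mathcal L(\cE)$ be obtained from $\mu(\varphi)$ by applying $\rho^-$ to the factor $B$, and letting $A\otimes\bK=\bK(\cF)$ act on $\cF$. Since $\mu$ is a $*$-homomorphism, $\mu\otimes_B\nu$ is, up to sign, the class of
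\[
\tau\colon A\otimes C_0(\Delta)\otimes C^*(\R^d)\to\cQ(\cE),\qquad
\tau(f\otimes\psi\otimes\varphi)=\pi\big(\rho^+(f)\psi_ZM(\varphi)\big).
\]

We compare $\tau$ with a model extension. For $\psi\in C_0(\Delta)$, let $\psi_\R$ be the function on $\R^d$ which equals $\psi(\omega(u))$ on the cone $\{|v|<t\}$ and vanishes elsewhere. Put
\[
\Theta\colon C_0(\Delta)\otimes C^*(\R^d)\to\cQ(L^2\R^d),\qquad\Theta(\psi\otimes\varphi)=\pi(\psi_\R\lambda(\varphi)).
\]
For $d=1$ this is the Wiener--Hopf extension. In general, the Fourier transform turns it into the extension of order zero pseudodifferential operators on $\R^d$, restricted to the open cell $\R^d\times\Delta$ of the cosphere bundle. The boundary map sends a generator of $K^1(\R^d\times\Delta)$ to a Bott generator of $K^0(T^*\R^d)$, and the latter has index $\pm1$ \cite{AS}. Hence $[\Theta]$ generates $KK^1(S^{2d-1},\C)\cong\Z$.

For $f\in C_c(G^+)$ define
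\[
(\Lambda(f)\xi)(u,w)=\sum_{r(\gamma)=r(w)}f(\gamma)\,\xi(u-\theta(\gamma),\gamma^{-1}w).
\]
After a Fourier transform, $\Lambda(f)$ is multiplication by the function $\zeta\mapsto e^{-i\zeta\cdot\theta}f\in A$. So it belongs to $\mathcal L(\cF)$ and commutes with $\lambda(\varphi)$. Put
\[
\tau_0(f\otimes\psi\otimes\varphi)=\pi\big(\psi_\R\Lambda(f)\lambda(\varphi)\big)\in\cQ(\cF).
\]
This is $\Theta\otimes\mathrm{id}_A$, composed with the automorphism of $C_0(\Delta\times\R^d,A)$ given by multiplication with $e^{-i\zeta\cdot\theta}$. Scaling $\theta$ to zero connects this automorphism to the identity. Thus
\begin{equation}\label{model}
[\tau_0]=[\Theta]\otimes I_A .
\end{equation}

We now construct an operator that carries $\tau_0$ to $\tau$. Let $Z_0$ be the set of $z\in Z$ for which $z[x,\cdot]$ is an arrow of $H$, with the charts of $z$, for every $x$ in the source chart $Y_i^+$ of $z$. By Prop.~\ref{strip} (3), the map $(z,x)\mapsto z[x,\cdot]\in H_\circ$ is injective, since $z=z[x,\cdot][o^+,\cdot]$. We also have:
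\begin{equation}\label{onto}
\parbox{0.85\textwidth}{If $(h_n)$ is long in $H_\circ$ and $\limsup|\omega(h_n)|<1$, then $z_n=h_n[o^+,\cdot]$ lies in $Z_0$ and $h_n=z_n[s(h_n)^+,\cdot]$.}
\end{equation}
For $z\in Z_0$ define $V_z\in\mathcal L(\cF)$ by
\[
(V_z\xi)(u,g)=\chi(s(h),u)\,\xi(u+c(h),h^+g),\qquad h=z[r(g),\cdot].
\]
The right hand side is read as zero if $r(g)$ is not in the source chart of $z$. Note that $s(h)=(r(g),s(z)^-)$. For $z\notin Z_0$ put $V_z=0$.

The operator $V_z^*V_z$ multiplies $\xi(u,w)$ by $\kappa_z(u,r(w))$, where $\kappa_z\in C_c(\R^d\times Y^+)$ is given by
\[
\kappa_z(u,r(h)^+)=\chi(s(h),u-c(h))^2\qquad\text{for } h=z[x,\cdot],
\]
and vanishes elsewhere. The sum $\kappa=\sum_z\kappa_z$ is locally finite, and $\kappa\le1$ by \eqref{cutoff}. Hence $V=(V_z)_{z\in Z}$ is an adjointable contraction $\cF\to\cE$ with $V^*V=\kappa$.

By \eqref{cutoff} and \eqref{onto}, the function $(1-\kappa)\psi_\R e$ has compact support for $\psi\in C_c(\Delta)$ and $e\in C_c(Y^+)$. Its product with $\lambda(\varphi)$ is therefore compact, and so
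\begin{equation}\label{isom}
\pi(V^*V)\,\tau_0(a)=\tau_0(a)\qquad\text{for all }a.
\end{equation}

In the next two lemmas $\psi\in C_c(\Delta)$ and $\varphi\in C_c(\R^d)$. The \emph{rows} of an operator with values in $\cE=\bigoplus_Z\cF$ are its components indexed by $Z$.

\begin{lem}\label{step1}
For $e\in C_c(Y^+)$ we have $\rho^+(e)\psi_ZM(\varphi)\equiv\rho^+(e)\psi_ZV\lambda(\varphi)V^*$.
\end{lem}

\begin{proof}
Each row of either side is compact. Indeed, a row of $M(\varphi)$ has finitely many non-zero entries, all in $\bK(\cF)$, and $V_z\lambda(\varphi)$ is compact because $\kappa_z$ has compact support. So it suffices to show that all but finitely many rows agree.

Both sides vanish at $(z,u,g)$ unless $r(z)^+\in\supp e$, $\omega(z)\in\supp\psi$, and $(r(g),s(z)^-)$ lies in the projection of $\supp\chi$ to $Y$. Assume these conditions, and discard finitely many $z$. By \eqref{onto} we then have $z\in Z_0$. Put $h=z[r(g),\cdot]$. Again by \eqref{onto}, for each $k\in\supp\mu(\varphi)$ with $r(k)=s(h)$ there is $z_k\in Z_0$ with $hk=z_k[s(k)^+,\cdot]$. We have $z_k^-=h^-k^-=z^-k^-$, that is, $z_k=(k^-)^{-1}*z$. Therefore
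\begin{equation}\label{row}
(M(\varphi)\eta)(z,u,g)=\sum_{k\in H^{s(h)}}\int\mu(\varphi)(k)(u,u')\;\eta\big(z_k,u',(k^+)^{-1}g\big)\,du'.
\end{equation}
On the other hand,
\[
(V\lambda(\varphi)V^*\eta)(z,u,g)=\sum_{(z',g')}\int\chi(s(h),u)\,\varphi(u+c(h)-u'-c(h'))\,\chi(s(h'),u')\,\eta(z',u',g')\,du'.
\]
Here $h'=z'[r(g'),\cdot]$, and the sum runs over the pairs with $z'\in Z_0$ and $h'^+g'=h^+g$. For such a pair $r(h')=r(h)$. So $h'=hk$ and $g'=(k^+)^{-1}g$ for a unique $k\in H^{s(h)}$. By \eqref{mu}, this sum equals \eqref{row}.
\end{proof}

\begin{lem}\label{step2}
For $f\in C_c(G^+)$ we have $\rho^+(f)\psi_ZV\lambda(\varphi)\equiv V\psi_\R\Lambda(f)\lambda(\varphi)$.
\end{lem}

\begin{proof}
We may assume that $f$ is supported in an open bisection $U$. Again every row of either side is compact. It suffices to show that the difference has small norm once finitely many rows are removed.

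We compute this norm in the regular representations of $A$. There the difference is a matrix with rows $(z,g)$, columns $w$, and entries in $\mathcal L(L^2\R^d)$. For $\xi'=\lambda(\varphi)\xi$, the values of the two sides at $(z,u,g)$ are
\begin{gather}
f(\gamma)\,\psi(\omega(z'))\,\chi(s(h'),u)\;\xi'\big(u+c(h'),\,h'^+g\big),\label{left}\\
f(\hat\gamma)\,\psi_\R(u+c(h))\,\chi(s(h),u)\;\xi'\big(u+c(h)-\theta(\hat\gamma),\,\hat\gamma^{-1}h^+g\big).\label{right}
\end{gather}
In \eqref{left}, $\gamma\in U$ has range $r(z)^+$, and $z'=\gamma^{-1}\cdot z$, $h'=z'[r(g),\cdot]$. In \eqref{right}, $h=z[r(g),\cdot]$, and $\hat\gamma\in U$ has range $r(h)^+$. An expression is zero if one of its ingredients does not exist, or if its segment ($z'$ and $z$, respectively) is not in $Z_0$.

Take rows $(z_n,g_n)$, with the $z_n$ distinct, in which one of the two sides is non-zero. If it is the first, then $(z_n')$ is long. If it is the second, then $(h_n)$ is long. In both cases $(r(g_n))$ is bounded, and $\omega$ stays in a compact subset of $\Delta$. By Prop.~\ref{act} (1), (2) and \eqref{onto}, all ingredients of both expressions exist for large $n$, both segments lie in $Z_0$, and
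\[
h_n=\hat\gamma_n\cdot h_n',\qquad\hat\gamma_n\approx\gamma_n .
\]
So both expressions belong to the same column $w=h_n'^+g_n$. By Prop.~\ref{act} (1) and (3),
\[
s(h_n)\approx s(h_n'),\qquad c(h_n)-\theta(\hat\gamma_n)-c(h_n')\to0 .
\]
Moreover, $\psi_\R(u+c(h_n))-\psi(\omega(z_n'))\to0$ uniformly for bounded $u$. The functions $f$ and $\chi$ are uniformly continuous, and the product of a translation with $\lambda(\varphi)$ depends norm continuously on the translation. Given $\varepsilon>0$, we conclude that for $z$ outside a finite set each row $(z,g)$ of the difference has at most one non-zero entry, and this entry has norm at most $\varepsilon$.

It remains to estimate a single column $w$. Its non-zero entries correspond injectively to arrows $h'\in H^{(r(w),o^-)}$ whose sources lie in a fixed compact set. The entry belonging to $h'$ depends only on the restriction of $\xi(\cdot,w)$ to a ball of fixed radius around $c(h')$. By \eqref{count} these balls overlap at most $N$ times, with $N$ independent of $w$ and $\varepsilon$. Hence the remaining rows form an operator of norm at most $\sqrt N\varepsilon$.
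\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Given $f\in C_c(G^+)$, choose $e\in C_c(Y^+)$ with $fe=f$. Then $\rho^+(f)=\rho^+(f)\rho^+(e)$. By Lem.~\ref{step1} and Lem.~\ref{step2},
\[
\rho^+(f)\psi_ZM(\varphi)\equiv\rho^+(f)\psi_ZV\lambda(\varphi)V^*\equiv V\psi_\R\Lambda(f)\lambda(\varphi)V^* .
\]
Thus $\tau=\pi(V)\tau_0(\cdot)\pi(V)^*$. Now \eqref{isom}, Lem.~\ref{conj} and \eqref{model} give $[\tau]=[\Theta]\otimes I_A$. This means $\mu\otimes_B\nu=\pm I_A$.

For the other identity we apply reversal, with the cut-off function $\chi(y,-u)$. It replaces $Z$ by $Z^{-1}$ and interchanges $\rho^+$ and $\rho^-$, so it preserves $\nu$. Up to unitary equivalence, it replaces $\mu$ by its composition with the automorphism $u\mapsto-u$ of $\R^d$. This changes the class of $\mu$ at most by a sign. Hence $\mu\otimes_A\nu=\pm I_B$.
\end{proof}

\section{K-groups, hyperbolic groupoids and extensions}

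\subsection{The K-groups of Ruelle groupoids}

We use two general facts about dual UCT algebras. Their K-groups are finitely generated \cite[Sec.~4.4]{KPW}, \cite{KS}. Moreover, the integer $\mu\otimes_{A\otimes B}\nu$ equals $\pm(\rank K_0(A)-\rank K_1(A))$, by the Lefschetz formula of \cite{E2} for the identity map.

\begin{thm}\label{euler}
The groups $K_0(A)$ and $K_1(A)$ are finitely generated and have the same rank. Moreover, $K_i(B)\cong K_{i+d+1}(A)$.
\end{thm}

\begin{proof}
Consider the set of periodic arrows
\[
\Pi=\{p\in H\mid s(p)=r(p),\ t(p)\ge3T,\ |\omega(p)|<1\}.
\]
A product bisection that contracts one factor and expands the other has at most one fixed point. So only finitely many $p\in\Pi$ satisfy a given bound on $t(p)$. The groupoid $H$ acts on $\Pi$ by conjugation, preserving $c$. This gives a representation $\varpi$ of $C^*(H)\otimes C_0(\Delta)$ on $\ell^2\Pi$, with
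\[
\varpi(F\otimes\psi)\delta_p=\psi(\omega(p))\sum_{k\in H_{s(p)}}F(k)\,\delta_{kpk^{-1}} .
\]

Put $J\delta_p=\delta_z$ if $z=p[o^+,o^-]$ belongs to $Z$, and $J\delta_p=0$ otherwise. We can recover $p$ as $z[x,y]$, where $x$ and $y$ are the unique fixed points of the contractions $f_z^+$ and $f_z^-$. Hence $J\colon\ell^2\Pi\to\ell^2Z$ is a partial isometry. For compactly supported $F$ and $\psi$, the operator $(1-J^*J)\varpi(F\otimes\psi)$ has finite rank. We claim that
\begin{equation}\label{closing}
\nu(F\otimes\psi)=\pi(J\varpi(F\otimes\psi)J^*).
\end{equation}

It suffices to take $\psi\in C_c(\Delta)$, and $F=f\otimes f'$ compactly supported in a product bisection $U\subset H$. Both sides are then represented by operators with at most one non-zero entry in each row and column. We test them on basis vectors $\delta_{z_n}$ with the $z_n$ distinct.

Suppose that $\rho^+(f)\psi_Z\rho^-(f')\delta_{z_n}\ne0$. Then $(z_n)$ is long, and the points $(r(z_n)^+,s(z_n)^-)$ eventually lie in a compact subset of $s(U)$. In particular, both ends of $z_n$ lie in the same chart. By Banach's theorem, $f_{z_n}^+$ and $f_{z_n}^-$ have fixed points $x_n\approx r(z_n)^+$ and $y_n\approx s(z_n)^-$. Then $p_n=z_n[x_n,y_n]$ is a long sequence in $\Pi$ with $J\delta_{p_n}=\delta_{z_n}$, and its sources lie in a compact subset of $s(U)$. If instead $J\varpi(F\otimes\psi)J^*\delta_{z_n}\ne0$, such a sequence $(p_n)$ exists by the definition of $J$.

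In either case let $k_n\in U$ have source $s(p_n)$. The arrow $(k_np_nk_n^{-1})[o^+,o^-]$ arises from $z_n$ by three left and three right moves. By Lem.~\ref{moves} it equals $\gamma_n\cdot(\gamma_n'*z_n)$, with $\gamma_n\approx k_n^+$ and $\gamma_n'\approx k_n^-$. So both operators send $\delta_{z_n}$ to multiples of the same basis vector, with coefficients that differ by $o(1)$. This proves \eqref{closing}.

By Lem.~\ref{conj}, the restriction of $\nu$ to $C^*(H)\otimes C_0(\Delta)$ has the class of the split extension $\pi\circ\varpi$, which is zero. Since $\mu$ takes values in $C^*(H)\otimes\bK$, we get $\mu\otimes_{A\otimes B}\nu=0$. So the two ranks agree. Finally, duality and the UCT give
\[
K_i(B)\cong K^{i+d}(A)\cong\operatorname{Hom}(K_{i+d}(A),\Z)\oplus\operatorname{Ext}(K_{i+d+1}(A),\Z)\cong K_{i+d+1}(A).\qedhere
\]
\end{proof}

\begin{lem}\label{kirch}
If $G^+$ is minimal, then $A$ and $B$ are Kirchberg algebras.
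\end{lem}

\begin{proof}
We first show that $G^-$ is minimal. Let $y\in Y_j^-$, and let $O\subset Y^-$ be open and non-empty. By \eqref{dense} there is a long sequence $(h_n)$ with constant source, with $s(h_n)^-\in O$, and with convergent ranges. Since $G^+$ is minimal, there is a bounded sequence $(\gamma_n)$ with $s(\gamma_n)=r(h_n)^+$ and $r(\gamma_n)\in Y_j^+$. For large $n$, the germ $(\gamma_n\cdot h_n)[\cdot,y]^-$ leads from a point of $O$ to $y$.

Both groupoids are Hausdorff groupoids of germs, hence topologically principal. So $A$ and $B$ are simple. By \cite[Prop.~2.4]{AD} they are purely infinite, provided that every non-empty open set of units contains an open set $O$ such that some bisection maps $\overline O$ onto a proper subset of $O$.

Choose arrows $k_n$ with a common source, with ranges bounded in $Y$, and with $|c(k_n)-(n,0)|\le D$. Pass to a sparse subsequence along which the ranges converge. Then $h_n=k_{n+1}k_n^{-1}$ is long and $s(h_n)\approx r(h_n)$. As in the previous proof, $h_n$ can be deformed to a periodic arrow $p$. The germ $p^+$ is that of a contraction fixing $s(p)^+$, and this point is not isolated by (S2). Small balls around it therefore have the required property. By minimality they can be moved into any given open set. The same holds for $G^-$ by reversal.
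\end{proof}

\subsection{Hyperbolic groupoids}\label{sechyp}

We need hyperbolic groupoids only through their geodesic quasi-flows. The next definition lists those properties of the locally diagonal Smale quasi-flows of \cite{N} that we use. In \cite{N}, metrics are expressed through logarithmic scales, and (Q4) through a compact generating set of such arrows.

\begin{dfn}
A Smale quasi-flow is a Hausdorff groupoid $\cH$ on an open set $X\subset X^+\times X^-$ which acts locally by products of bi-Lipschitz maps and satisfies {\rm(S2)}. In addition, there are a compact set $K\subset X$ whose interior meets every orbit, a function $\ell\colon\cH|_K\to\R$ and a constant $E$ such that:
\begin{enumerate}
\item[(Q1)] $|\ell(hk)-\ell(h)-\ell(k)|\le E$, and each arrow has a neighbourhood on which $\ell$ varies by at most $E$.
\item[(Q2)] Preimages of bounded sets under $\ell$ are relatively compact.
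\item[(Q3)] For $x\in K$, the set $\ell(\cH_x\cap\cH|_K)$ meets every interval of length $E$.
\item[(Q4)] If $\ell(h)\ge E$, then $h^+$ and $(h^-)^{-1}$ are germs of maps with Lipschitz constant at most $1/2$.
\end{enumerate}
\end{dfn}

\begin{thm}[{Nekrashevych \cite[Chap.~3, 4]{N}}]\label{nek}
The geodesic quasi-flow of a minimal hyperbolic groupoid $\fG$ is equivalent to a Smale quasi-flow. For every sufficiently fine cover by rectangles, its two Ruelle groupoids are equivalent to $\fG$ and to the dual groupoid $\fG^\top$.
\end{thm}

The function $\ell$ is additive only up to bounded errors. We replace it by a homomorphism in Sec.~\ref{appstraight}.

\begin{prop}\label{straight}
The restriction of a Smale quasi-flow to the interior of $K$ is a Smale groupoid of rank one, for a suitable homomorphism $c$.
\end{prop}

\begin{thm}\label{hyp}
Let $\fG$ be a minimal hyperbolic groupoid. Then $C^*(\fG)$ and $C^*(\fG^\top)$ are Spanier--Whitehead K-dual of degree one. They are stably isomorphic UCT Kirchberg algebras with finitely generated K-groups.
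\end{thm}

\begin{proof}
By Thm.~\ref{nek} and Prop.~\ref{straight}, $\fG$ and $\fG^\top$ are equivalent to the Ruelle groupoids of a Smale groupoid of rank one. Equivalent groupoids have Morita equivalent algebras \cite{MRW}. So the duality follows from Thm.~\ref{main}. By Lem.~\ref{kirch} and Thm.~\ref{euler}, both algebras are UCT Kirchberg algebras with the same finitely generated K-groups. They are stably isomorphic by the Kirchberg--Phillips theorem \cite{Ph}.
\end{proof}

A groupoid $C^*$-algebra is isomorphic to its opposite. Hence $C^*(\fG)$ also satisfies Poincar\'e duality of degree one.

\subsection{Dual extensions}

We follow the notation of \cite[Sec.~4, 5]{PS}. For a unital algebra $B_0$, let $Ext_s(B_0)$ and $Ext_w(B_0)$ be the strong and weak extension groups, and let $\mathfrak D(B_0)$ be the dual algebra used there. Let $\iota\in Ext_s(B_0)$ be the class of a trivial extension conjugated by a Calkin unitary of index one. Let $[e]$ be the class of a rank one projection.

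Unital essential extensions $\bK\to E\to A_0$ and $\bK\to F\to B_0$ are \emph{strongly K-theoretic dual} with respect to $\epsilon=\pm1$ if there is an isomorphism
\begin{equation}\label{strong}
\Phi\colon(K_0(E),[e],K_1(E))\to(Ext_s(B_0),\iota,K_1(\mathfrak D(B_0)))
\end{equation}
with $\Phi(\epsilon[1_E])=[F]_s$, and a second such isomorphism with $E$ and $F$ interchanged \cite{M}, \cite[Rem.~5.2]{PS}. For UCT Kirchberg algebras with finitely generated K-groups, the existence of the first isomorphism implies that of the second \cite[proof of Thm.~5.7]{PS}.

Let $d=1$, and let $G^+$ be minimal. Choose non-zero projections $p\in A$ and $q\in B$, and put $A_0=pAp$ and $B_0=qBq$. The homomorphism $\nu$ is non-zero, since $Z$ contains long sequences. As $A\otimes B$ is simple, $\nu$ is injective. Lifting $\nu(p\otimes q)$ to a projection identifies the corresponding corner with a Calkin algebra. So $a\mapsto\nu(a\otimes q)$ and $b\mapsto\nu(p\otimes b)$ define unital essential extensions
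\[
\bK\to E\to A_0,\qquad \bK\to F\to B_0 .
\]

\begin{cor}\label{ext}
There are a sign $\epsilon$ and an extension $F'$ weakly equivalent to $F$ such that $E$ and $F'$ are strongly K-theoretic dual with respect to $\epsilon$.
\end{cor}

\begin{proof}
The corners are full. By Thm.~\ref{main}, the restriction of $\nu$ to $A_0\otimes B_0$ is therefore a duality class, and $SA_0$ is a dual algebra of $B_0$. By construction, $[E]\in KK(SA_0,\C)$ is, up to sign, the dual of the unital map $j\colon\C\to B_0$. Likewise, the duality isomorphism $\vartheta\colon K_0(A_0)\to Ext_w(B_0)$ sends $[p]$ to $\pm[F]_w$.

By \cite[Thm.~3.10, Rem.~3.15]{PS}, the dual of the mapping cone sequence of $j$ is, up to signs, an exact triangle on the morphism $[E]$. So it is isomorphic, up to signs, to the extension triangle of $E$. By \cite[Cor.~4.9]{PS}, the group $KK(C_j,\C)$ is identified with $Ext_s(B_0)$ in such a way that the evaluation map $C_j\to\C$ corresponds to $\iota$. Applying K-theory, we obtain an isomorphism \eqref{strong} that induces $\pm\vartheta$ on the quotients by $[e]$ and $\iota$.

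For one sign $\epsilon$, the image of $\Phi(\epsilon[1_E])$ in $Ext_w(B_0)$ is thus $[F]_w$. Let $F'$ represent $\Phi(\epsilon[1_E])$.
\end{proof}

\section{Appendix}

\subsection{Proof of Prop.~\ref{strip}}\label{appstrip}

We first deform short arrows. The set
\[
L=\{h\in\cH|_{K_1}\mid |c(h)|\le200T\}
\]
is compact and closed under inversion. Fix a metric on $\cH$, and choose $\varrho>0$ so that $s$ is injective on the $\varrho$-ball around each point of $L$. For small $\eta>0$, each $h\in L$ and each $y$ with $\operatorname{dist}(y,s(h))<\eta$ determine a unique arrow $h|_y$ with source $y$ at distance less than $\varrho/3$ from $h$. It depends continuously on $(h,y)$. After decreasing $\eta$, compactness gives a constant $C_1$ such that the following hold wherever the terms are defined.
\begin{enumerate}[(a)]
\item The map $y\mapsto r(h|_y)$ is a product $\phi_h^+\times\phi_h^-$ of $C_1$-bi-Lipschitz open embeddings, and $y\mapsto c(h|_y)$ is $C_1$-Lipschitz.
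\item If $t(h)\ge T$ and $|\omega(h)|\le4$, then $\phi_h^+$ and $\phi^-_{h^{-1}}$ have Lipschitz constant at most $1/2$.
\item If $h|_y\in L$, then $(h|_y)|_{y'}=h|_{y'}$.
\item Suppose that a product of at most $24$ arrows of $L$ is a unit. Then it is still a unit after its factors are successively deformed, starting from a point within $\eta$ of its source.
\end{enumerate}
For (d), note that such tuples form a compact set, and that the unit space is open. We choose $\delta$ small compared with $\eta/C_1^{25}$, with $1/C_1$, and with the distance from $K_0$ to the complement of $K_1$.

A \emph{chain} for $h$ is a factorization $h=h_n\cdots h_1$ with $n\ge1$, in which
\[
h_m\in\cH|_{K_1},\qquad T\le t(h_m)\le7T,\qquad|\omega(h_m)|\le4 .
\]
It is \emph{tame} if $|\omega(h_m)|\le3$ for all $m$. Put $p_m=h_m\cdots h_1$. The \emph{profile} of the chain is the piecewise linear function $[0,t(h)]\to\R^{d-1}$ whose graph has the vertices $c(p_m)$.

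Given a chain, and points $x,y$ within $\delta$ of $s(h)^+$ and $r(h)^-$, define
\begin{gather*}
x_0=x,\quad x_m=\phi^+_{h_m}(x_{m-1}),\qquad y_n=y,\quad y_{m-1}=\phi^-_{h_m^{-1}}(y_m),\\
h[x,y]=h_n|_{(x_{n-1},y_{n-1})}\cdots h_1|_{(x_0,y_0)},\qquad f_h^+(x)=x_n,\qquad f_h^-(y)=y_0 .
\end{gather*}
By (b),
\begin{equation}\label{geom}
\operatorname{dist}(x_m,r(p_m)^+)\le2^{-m}\operatorname{dist}(x,s(h)^+),\qquad
\operatorname{dist}(y_m,r(p_m)^-)\le2^{m-n}\operatorname{dist}(y,r(h)^-).
\end{equation}
In particular, all terms are defined.

\begin{lem}\label{indep}
All tame chains for $h$ give the same arrow $h[x,y]$.
\end{lem}

\begin{proof}
First let $(h_m)_{m\le n}$ and $(h_l')_{l\le n'}$ be any two chains whose profiles are uniformly within $100T$ of each other. For each $l$ choose $m(l)$ with $|t(p_l')-t(p_{m(l)})|\le7T$, where $m(0)=0$ and $m(n')=n$. Then $e_l=p_l'p_{m(l)}^{-1}$ lies in $L$, and $|m(l)-m(l-1)|\le21$. So the identity
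\[
h_l'=e_l\,(p_{m(l)}p_{m(l-1)}^{-1})\,e_{l-1}^{-1}
\]
is a relation among at most $24$ arrows of $L$.

Let $(x_m,y_m)$ be the points constructed from the first chain. Let $q_l$ be the range of the deformation of $e_l$ with source $(x_{m(l)},y_{m(l)})$. By (d), the arrow $h_l'|_{q_{l-1}}$ has range $q_l$, and the product of these arrows is $h[x,y]$ as defined by the first chain. We have $q_0^+=x$ and $q_{n'}^-=y$. By (a), the $q_l$ are therefore the points constructed from the second chain. So the two chains give the same arrow.

Next we describe how to \emph{sample} a function. Let $t(h)\ge2T$, and let $g\colon[0,t(h)]\to\R^{d-1}$ have Lipschitz constant $\sigma\le3$, with $g(0)=0$ and $g(t(h))=v(h)$. Divide the interval into equal parts of length between $2T$ and $4T$. For each inner division point $t_m$, use \eqref{dense} to choose $p_m\in\cH_{s(h)}$ with $r(p_m)\in K_0$ and $|c(p_m)-(t_m,g(t_m))|\le D$. Since $T\ge100D$, this defines a chain with
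\[
2T-2D\le t(h_m)\le4T+2D,\qquad|\omega(h_m)|\le\sigma+\tfrac1{10}.
\]
Its profile is within $40T$ of $g$.

Now take two tame chains. If $t(h)<2T$, both consist of $h$ alone. Otherwise, all convex combinations of their profiles have Lipschitz constant at most $3$. Sampling finitely many of these combinations connects the two chains by a sequence of chains in which consecutive profiles are within $100T$. The first part of the proof applies to each step.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{strip}]
An admissible arrow has a tame chain, obtained by sampling a linear function. We use any tame chain to define $h[x,y]$ and $f_h^\pm$. Statement (1) holds by construction. Statement (2), with $C=2C_1$, follows from (a), (b) and \eqref{geom}, since $n\ge t(h)/7T$.

For (3), use the chain sampled from the linear function. Its inner vertices lie in $K_0$, and deforming a factor changes its value of $c$ by at most one. So the deformed factors form a tame chain for $h[x,y]$. The claim follows from (c) and Lem.~\ref{indep}.

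Statement (4) follows by concatenating tame chains. In (5) the number of factors is bounded, so the claim follows from the continuity of $(h,y)\mapsto h|_y$.
\end{proof}

\subsection{Proof of Prop.~\ref{straight}}\label{appstraight}

The idea is to measure an arrow by counting the orbit points between its two ends. Let $O$ be the interior of $K$. By (Q1) and a partition of unity, we can change $\ell$ by a bounded amount so that it is locally Lipschitz on $\cH|_O$. This preserves (Q1)--(Q4), with a larger $E$.

Since $K$ is compact, there is a compact set $K_0\subset O$ into which every point of $K$ is moved by an arrow from a fixed compact set. Choose a Lipschitz function $\alpha\colon O\to[0,1]$ with compact support that equals one on $K_0$. By (Q1)--(Q3) there are constants $E'$ and $N$ such that
\begin{equation}\label{mass}
1\le\sum_{k\in\cH_x\cap\cH|_O,\ \ell(k)\in I}\alpha(r(k))\le N
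\end{equation}
for all $x\in O$ and all intervals $I$ of length $E'$. For the lower bound, (Q3) provides such a $k$ with $r(k)\in K_0$. For the upper bound, the quotients $k'k^{-1}$ of arrows in the sum lie in a fixed compact set.

Let $\beta\colon\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $h\in\cH|_O$ put
\[
c(h)=\sum_{k\in\cH_{s(h)}\cap\cH|_O}\alpha(r(k))\,\big(\beta(\ell(k))-\beta(\ell(kh^{-1}))\big).
\]
A summand vanishes unless $\ell(k)$ is within $E+1$ of the interval between $0$ and $\ell(h)$. By (Q2) the sum is locally finite, so $c$ is locally Lipschitz. Inserting the term $\beta(\ell(kh_1^{-1}))$ shows that $c(h_2h_1)=c(h_1)+c(h_2)$.

If $E+1\le\ell(k)\le\ell(h)-E-1$, the summand equals $\alpha(r(k))$. So \eqref{mass} gives a constant $C_2$ with
\[
C_2^{-1}\ell(h)-C_2\le c(h)\le C_2\,\ell(h)+C_2\qquad\text{whenever }\ell(h)\ge0 .
\]
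Passing to inverses gives the corresponding estimate for $\ell(h)\le0$. Hence (Q4) implies (S4) with $\mathcal C=(0,\infty)$, and (Q2) implies that the action on $O\times\R$ is proper.

Finally, let $x\in O$. Choose $k_n\in\cH_x$, for $n\in\Z$, with $r(k_n)\in K_0$ and $\ell(k_n)\in[nE',(n+1)E']$. The numbers $c(k_n)$ have uniformly bounded increments and tend to $\pm\infty$ as $n\to\pm\infty$. So the action is cocompact, which proves (S3). \qed

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{Purely infinite $C^*$-algebras arising from dynamical systems}, Bull. Soc. Math. France 125 (1997).

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, 2000.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. I}, Ann. of Math. 87 (1968).

\bibitem{B} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

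\bibitem{BBG} N. Brownlowe, A. Buss, D. Gon\c{c}alves, J. B. Hume, A. Sims and M. F. Whittaker, \emph{KK-duality for self-similar groupoid actions on graphs}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{E1} H. Emerson, \emph{Noncommutative Poincar\'e duality for boundary actions of hyperbolic groups}, J. Reine Angew. Math. 564 (2003).

\bibitem{E2} H. Emerson, \emph{Lefschetz numbers for $C^*$-algebras}, Canad. Math. Bull. 54 (2011).

\bibitem{KP} J. Kaminker and I. Putnam, \emph{K-theoretic duality for shifts of finite type}, Comm. Math. Phys. 187 (1997).

\bibitem{KPW} J. Kaminker, I. F. Putnam and M. F. Whittaker, \emph{K-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. 730 (2017); arXiv:1009.4999.

\bibitem{KS} J. Kaminker and C. L. Schochet, \emph{Spanier--Whitehead K-duality for $C^*$-algebras}, J. Topol. Anal. 11 (2019); arXiv:1609.00409.

\bibitem{M} K. Matsumoto, \emph{K-theoretic duality for extensions of Cuntz--Krieger algebras}.

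\bibitem{MRW} P. S. Muhly, J. N. Renault and D. P. Williams, \emph{Equivalence and isomorphism for groupoid $C^*$-algebras}, J. Operator Theory 17 (1987).

\bibitem{N} V. Nekrashevych, \emph{Hyperbolic groupoids and duality}, Mem. Amer. Math. Soc. 237 (2015), no. 1122.

\bibitem{PS} U. Pennig and T. Sogabe, \emph{Spanier--Whitehead K-duality and duality of extensions of $C^*$-algebras}, arXiv:2403.20081.

\bibitem{Ph} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite simple $C^*$-algebras}, Doc. Math. 5 (2000).

\bibitem{PZ} I. Popescu and J. Zacharias, \emph{E-theoretic duality for higher rank graph algebras}, K-Theory 34 (2005).

\bibitem{PY} V. Proietti and M. Yamashita, \emph{Homology and K-theory of dynamical systems III. Beyond stably disconnected Smale spaces}.

\bibitem{T} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, K-Theory 17 (1999).

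\end{thebibliography}

\end{document}
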